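\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cK}{{\mathcal K}^{\xi}_{\omega}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the boundedness of the modified Mabuchi functional]
{Conformally K\"ahler, Einstein--Maxwell metrics minimize the modified
Mabuchi functional: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lahdili's theorem that a K\"ahler metric of constant
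$(\xi,a,p)$-scalar curvature is a minimum of the $(\xi,a,p)$-Mabuchi functional.
This covers the K\"ahler metrics underlying conformally K\"ahler,
Einstein--Maxwell metrics, and the proof applies to every K\"ahler class. By
solving a non-degenerate Monge--Amp\`ere Dirichlet problem twice, we join any two
potentials by a smooth path along which the functional is convex up to an
arbitrarily small error. The error is bounded by integration by parts. Neither
Bergman kernels nor weak geodesics are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact connected complex manifold of complex dimension $m$. A
\emph{conformally K\"ahler, Einstein--Maxwell} (cKEM) metric on $X$ is a
Hermitian metric $\tilde g=f^{-2}g$, with $g$ K\"ahler and $f>0$, such that
\begin{enumerate}
\item[(a)] the vector field $\xi=J\grad_g f$ is Killing;
\item[(b)] the scalar curvature of $\tilde g$ is constant.
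\end{enumerate}
For $f\equiv1$ these are the K\"ahler metrics of constant scalar curvature
(cscK). We refer to Apostolov--Maschler \cite{AM} for the general theory and for
its origin in dimension four.

\smallskip

Condition (b) belongs to a family of equations indexed by a real number $p$, see
\cite{Lah1,Lah2}. Fix a K\"ahler class $\Omega$ and a real holomorphic vector
field $\xi$ with zeros which is \emph{quasi-periodic}, meaning that its flow
generates a compact torus $\T_\xi$ in the reduced automorphism group of $X$.
Choose a $\T_\xi$-invariant K\"ahler form $\omega\in\Omega$ and put
\[
\cK=\{\phi\in C^\infty(X,\R)^{\T_\xi}\mid \omega_\phi:=\omega+dd^c\phi>0\},
\qquad dd^c=2\sqrt{-1}\,\partial\bar\partial .
\]
We write $\vol_\phi=\omega_\phi^m/m!$, and we denote by $\Scal_\phi$ and
$\Delta_\phi=\delta d$ the scalar curvature and the Riemannian Laplacian of
$\omega_\phi$. Let $f_\phi$ be the Killing potential of $\xi$, defined by
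$\iota_\xi\omega_\phi=-df_\phi$ and $\int_Xf_\phi\vol_\phi=a$. The constant $a$ is
taken so that these potentials are positive \cite[Lemma~1]{AM}. The
\emph{$(\xi,a,p)$-scalar curvature} of $\omega_\phi$ is
\begin{equation}\label{scal}
\Scal_{(\xi,a,p)}(\phi)=f_\phi^2\,\Scal_\phi-2(p-1)f_\phi\Delta_\phi f_\phi
-p(p-1)|\xi|^2_\phi .
\end{equation}
When $p=2m$, this is the scalar curvature of $f_\phi^{-2}g_\phi$. The average $c$
of \eqref{scal} with respect to $f_\phi^{-p-1}\vol_\phi$ does not depend on
$\phi$, and the \emph{$(\xi,a,p)$-Mabuchi energy} $\cM=\cM_{(\xi,a,p)}$ is the
functional on $\cK$ determined by
\begin{equation}\label{mabuchi}
(d\cM)_\phi(\dot\phi)=-\int_X\dot\phi\,\big(\Scal_{(\xi,a,p)}(\phi)-c\big)
f_\phi^{-p-1}\vol_\phi,\qquad \cM(0)=0,
\end{equation}
see \cite{AM,Lah1}. Thus $\phi$ is a critical point of $\cM$ exactly when
\eqref{scal} is constant.

\smallskip

The purpose of this note is to give a simple proof of the following result.

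\begin{thm}\label{main}
Let $X$, $\Omega$, $\xi$, $a$ and $p$ be as above. If $\phi_0\in\cK$ has constant
$(\xi,a,p)$-scalar curvature, then
\[
\cM_{(\xi,a,p)}(\phi_1)\geq\cM_{(\xi,a,p)}(\phi_0)\qquad
\text{for all }\phi_1\in\cK .
\]
\end{thm}

For a polarized class $\Omega=2\pi c_1(L)$ this is the main theorem of Lahdili
\cite{Lah2}, who applied it to determine the K\"ahler classes admitting cKEM
metrics on certain ruled surfaces. His proof follows the quantization method of
Donaldson \cite{Don}, Li \cite{Li} and Sano--Tipler \cite{ST}. It rests on a
two-term expansion of equivariant Bergman kernels, obtained from the functional
calculus of Toeplitz operators. Lahdili later removed the polarization
\cite{Lah4} by extending the theorem of Berman--Berndtsson \cite{BB} on convexity
along weak geodesics. That route needs the $C^{1,\bar1}$ estimates for geodesics,
an extension of $\cM$ to non-smooth potentials, the plurisubharmonic variation
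and asymptotics of local Bergman kernels, and an analysis of the slope of $\cM$
at the end points. In the cscK case, Chen--Li--P\u aun \cite{CLP} replaced the
local Bergman kernels by fibrewise Monge--Amp\`ere equations.

\smallskip

Our proof goes back to the earlier argument of Chen \cite{Chen}, who treated cscK
metrics when $c_1(X)$ is negative or zero. He computed the second derivative of
the Mabuchi energy along a smooth \emph{$\eps$-geodesic}, that is, a solution of
\begin{equation}\label{eps}
\big(\ddot\phi-|d\dot\phi|^2_\phi\big)\vol_\phi=\eps\nu ,
\end{equation}
where $\nu$ is a volume form with non-positive Ricci form. In general no such
$\nu$ exists. However, for a large constant $K$ and any $\psi\in\cK$, the Ricci
form of $e^{-K\psi}\vol_\omega$ is at most $\frac K2\omega_\psi$. Volume forms of
this kind are used in \cite{BB} and \cite[\S5]{CLP} to truncate the entropy, and
\cite[Theorem~5.1]{CLP} shows that the truncated energy is almost convex along
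$\eps$-geodesics; see also \cite{LLi}.

The new step is to use such a volume form as the right-hand side of \eqref{eps},
\emph{taking for $\psi$ an ordinary $\eps$-geodesic with the same end points}.
The error in Chen's computation is then bounded by a mixed Monge--Amp\`ere mass
of the two paths, and Stokes' formula shows that this mass is $O(\eps)$. So $\cM$
itself is almost convex along the second path. We never take a limit of the
paths, and we need no bound on them that is uniform in $\eps$.

Apart from standard K\"ahler calculus and the definitions above, the only result
we quote is the smooth solvability of the non-degenerate Dirichlet problem
(Theorem~\ref{dirichlet}). This is also the starting point of the construction of
the geodesics used in \cite{BB,CLP,Lah4}.

\subsection*{Outline of the paper}
In Section~\ref{sec2} we construct paths with a prescribed right-hand side in
\eqref{eps}, and we compare two paths with the same end points
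(Lemma~\ref{mixed}). In Section~\ref{sec3} we recall, with proof, the second
variation of $\cM$. We then establish the almost convexity
(Proposition~\ref{convex}) and deduce Theorem~\ref{main}.

\section{Approximate geodesics with prescribed volume form}\label{sec2}

In this section the Mabuchi energy plays no role. By a \emph{path} we mean a
smooth function $\phi$ on $X\times[0,1]$ such that $\phi_t\in\cK$ for all $t$. We
usually omit $t$ from the notation, and we set
\[
\kappa(\phi):=\ddot\phi-|d\dot\phi|^2_\phi .
\]
The trace of a $(1,1)$-form with respect to $\omega_\phi$ is denoted by
$\Lambda_\phi$, so that $\Lambda_\phi\omega_\phi=m$ and
$\Lambda_\phi dd^ch=-\Delta_\phi h$.

\subsection{The Dirichlet problem}
Following Semmes and Donaldson (see \cite{Chen}), we regard a path as a function
on $\hat X=X\times[0,1]\times\R/{\mathbb Z}$ which is independent of the last
variable $s$. Here $t+\sqrt{-1}\,s$ is a holomorphic coordinate. Let
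$\hat\omega_\phi=\omega+dd^c\phi$, with $dd^c$ now taken on $\hat X$. Taking the
Schur complement of the block $\omega_{\phi_t}$ gives
\begin{equation}\label{schur}
\frac{\hat\omega_\phi^{m+1}}{(m+1)!}=\kappa(\phi)\,\vol_\phi\wedge dt\wedge ds ,
\end{equation}
and shows that $\hat\omega_\phi>0$ if and only if $\kappa(\phi)>0$.

The following classical result goes back to Caffarelli--Kohn--Nirenberg--Spruck,
B.~Guan and Chen. It is contained in \cite[Theorem~1.3]{Blo} and in
\cite[Theorem~1.1]{GL}, with $0$ as the subsolution. The uniqueness follows from
the maximum principle.

\begin{thm}\label{dirichlet}
Let $(Y,\chi)$ be a compact connected K\"ahler manifold of complex dimension
$n\geq2$ with non-empty smooth boundary, and let $\Theta$ be a smooth volume form
with $0<\Theta\leq\chi^n$. There is a unique function $U$, smooth up to the
boundary, such that
\[
\chi+dd^cU>0,\qquad(\chi+dd^cU)^n=\Theta,\qquad U|_{\partial Y}=0 .
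\]
\end{thm}

\begin{lem}\label{paths}
Let $\phi_0,\phi_1\in\cK$, and let $F$ be a smooth, positive, $\T_\xi$-invariant
function on $X\times[0,1]$. There is a path $\phi$ from $\phi_0$ to $\phi_1$ with
$\kappa(\phi)\vol_\phi=F\,\vol_\omega$.
\end{lem}

\begin{proof}
Consider the path $\eta_t=(1-t)\phi_0+t\phi_1-Bt(1-t)$. The metrics
$\omega_{\eta_t}$ do not depend on the constant $B$, and
$\kappa(\eta)=2B-|d(\phi_1-\phi_0)|^2_\eta$. Hence
$\kappa(\eta)\vol_\eta\geq F\vol_\omega$ for large $B$. By \eqref{schur},
Theorem~\ref{dirichlet} applies to $Y=\hat X$, $\chi=\hat\omega_\eta$ and
$\Theta=(m+1)!\,F\,\vol_\omega\wedge dt\wedge ds$. These data are invariant under
$\T_\xi$ and under translations in $s$. By uniqueness, so is the solution $U$,
and we take $\phi=\eta+U$.
\end{proof}

\subsection{Two paths with the same end points}
For a path $\phi$ we put
\[
I(\phi):=\int_0^1\!\!\int_X\kappa(\phi)\,\vol_\phi\,dt .
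\]

\begin{lem}\label{mixed}
Let $\phi$ and $\psi$ be paths with the same end points, such that
$\kappa(\phi)>0$ and $\kappa(\psi)>0$. Then
\[
\int_0^1\!\!\int_X(\Lambda_\phi\omega_\psi)\,\kappa(\phi)\,\vol_\phi\,dt
\leq m\,I(\phi)+I(\psi).
\]
\end{lem}

\begin{proof}
For $0\leq j\leq m+1$, let
$A_j=\frac1{m!}\int_{\hat X}\hat\omega_\psi^j\wedge\hat\omega_\phi^{m+1-j}$.
Since $\psi-\phi$ vanishes on $\partial\hat X$, the pull-back of $d^c(\psi-\phi)$
to $\partial\hat X$ is $(\dot\psi-\dot\phi)\,ds$. Moreover $\hat\omega_\phi$ and
$\hat\omega_\psi$ have the same restriction to each copy of $X$ in
$\partial\hat X$. Stokes' formula therefore gives, for $0\leq j\leq m$,
\[
A_{j+1}-A_j=\frac1{m!}\int_{\partial\hat X}d^c(\psi-\phi)\wedge
\hat\omega_\psi^j\wedge\hat\omega_\phi^{m-j}
=\Big[\int_X(\dot\psi-\dot\phi)\,\vol_\phi\Big]_{t=0}^{t=1}.
\]
The last expression does not depend on $j$, so the $A_j$ form an arithmetic
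progression. By \eqref{schur}, $A_0=(m+1)I(\phi)$ and $A_{m+1}=(m+1)I(\psi)$.
Thus $A_1=mI(\phi)+I(\psi)$.

On the other hand,
\[
\frac1{m!}\,\hat\omega_\psi\wedge\hat\omega_\phi^m
=\big({\rm tr}_{\hat\omega_\phi}\hat\omega_\psi\big)\,
\kappa(\phi)\,\vol_\phi\wedge dt\wedge ds .
\]
Compute this trace in an $\hat\omega_\phi$-unitary frame whose first $m$ vectors
are tangent to $X$. These vectors contribute $\Lambda_\phi\omega_\psi$. The last
vector contributes a positive number, because $\hat\omega_\psi>0$. So the
integral in the statement is at most $A_1$.
\end{proof}

\section{Boundedness of the $(\xi,a,p)$-Mabuchi energy}\label{sec3}

In this section we prove Theorem~\ref{main}. We first fix some notation. The
vector field $Z:=-J\xi$ is the $\omega_\phi$-gradient of $f_\phi$ for every
$\phi\in\cK$. If $f_\omega$ denotes the Killing potential for $\omega$, then
\cite[Lemma~1]{AM}
\begin{equation}\label{f}
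f_\phi=f_\omega+Z\phi,\qquad |\xi|_\phi^2=|df_\phi|^2_\phi=Zf_\phi .
\end{equation}
The extrema of $f_\phi$ occur at zeros of $Z$, where $f_\phi=f_\omega$. Hence all
the $f_\phi$ take their values in the fixed interval
$[a_0,a_1]:=f_\omega(X)\subset(0,\infty)$.

Put $v(x)=x^{1-p}$ and $w(x)=c\,x^{-p-1}$. These functions and their derivatives
will always be evaluated at $f=f_\phi$. Then \eqref{mabuchi} reads
$(d\cM)_\phi(\dot\phi)=-\int_X\dot\phi\,\cS\,\vol_\phi$, where
\begin{equation}\label{S}
\begin{split}
\cS&=v\,\Scal_\phi+2v'\Delta_\phi f-v''|\xi|^2_\phi-w\\
&=v\,\Scal_\phi+2\Delta_\phi\big(v(f)\big)+v''|\xi|_\phi^2-w .
\end{split}
\end{equation}

\subsection{The second variation}
The next lemma is known. It is due to Mabuchi \cite{Mab} when $\xi=0$, and in
general it expresses the moment map property of \eqref{scal}, see
\cite{AM,Lah1,Lah3}. We include the computation for completeness.

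\begin{lem}\label{second}
Along any path $\phi$,
\[
\frac{d^2}{dt^2}\cM(\phi_t)\geq-\int_X\kappa(\phi)\,\cS\,\vol_\phi .
\]
\end{lem}

\begin{proof}
Write $u=\dot\phi$ and
$\omega_\phi=2\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$. Further subscripts
denote covariant derivatives, and repeated indices are contracted with
$g^{i\bar j}$. In this normalization $\dot g_{i\bar j}=u_{i\bar j}$,
$\Delta_\phi h=-h_{i\bar i}$, $(dh,dk)={\rm Re}\,(h_ik_{\bar i})$ and
$\Scal_\phi=R_{i\bar i}$, where
$R_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g$. Since $\xi$ is holomorphic,
$f_{\bar i\bar j}=0$. For a $\T_\xi$-invariant function $h$ we have
$f_ih_{\bar i}=f_{\bar i}h_i=Zh$. Set
\[
\ell=\log v,\qquad\mu=v\,\vol_\phi,\qquad Ph=h_{i\bar i}+\ell'Zh,\qquad
r_{i\bar j}=R_{i\bar j}-\ell(f)_{i\bar j}=-\partial_i\partial_{\bar j}\log\mu .
\]
Thus $Ph$ is the divergence of $\grad\,h$ with respect to $\mu$, and
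$\int_X(Ph)k\,\mu=-\int_X(dh,dk)\,\mu$. By \eqref{S},
\[
\sigma:=\cS/v=r_{i\bar i}-\ell'Pf-w/v .
\]
We abbreviate $b=\ell''Pf+(w/v)'$.

For invariant $h$, the Ricci identity gives
$(Ph)_{\bar i}=v^{-1}(v\,h_{\bar i\bar j})_j-r_{j\bar i}h_{\bar j}$. Taking $h=u$,
multiplying by $u_i$ and integrating, we get
\begin{equation}\label{bochner}
\int_X\big((Pu)^2-r_{j\bar i}u_iu_{\bar j}\big)\,\mu=\int_X|u_{ij}|^2\mu .
\end{equation}
Taking $h=f$, we get $(Pf)_{\bar i}=-r_{j\bar i}f_{\bar j}$. The form $r$ is
closed, so $(r_{j\bar i})_{\bar j}=(r_{j\bar j})_{\bar i}$, and therefore
\begin{equation}\label{bianchi}
v^{-1}(v\,r_{j\bar i})_{\bar j}=(r_{j\bar j})_{\bar i}-\ell'(Pf)_{\bar i}
=\sigma_{\bar i}+bf_{\bar i}.
\end{equation}

We now differentiate in $t$. By \eqref{f}, $\dot f=Zu$, whence
$\dot\mu=(Pu)\mu$ and $\dot r_{i\bar j}=-(Pu)_{i\bar j}$. As $Pf$ is the
$\mu$-divergence of the fixed vector field $Z$, its derivative is $Z(Pu)$. It
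follows that
\[
\dot\sigma=-u_{i\bar j}r_{j\bar i}-P^2u-b\,Zu .
\]
Multiply by $u$ and integrate by parts, using \eqref{bianchi} in the first term.
The terms containing $b$ cancel. Taking real parts and using \eqref{bochner}, we
find
\[
\int_Xu\,\dot\sigma\,\mu=-\int_X|u_{ij}|^2\mu+\int_Xu\,(du,d\sigma)\,\mu .
\]
Finally, $\frac d{dt}\cM(\phi_t)=-\int_Xu\sigma\mu$, so
\[
\frac{d^2}{dt^2}\cM(\phi_t)
=-\int_X\big(\dot u\,\sigma+u\,\dot\sigma+u\,\sigma Pu\big)\mu
=\int_X|u_{ij}|^2\mu-\int_X\big(\dot u-|du|^2\big)\,\sigma\mu .\qedhere
\]
\end{proof}

\subsection{Almost convexity}
We come to the main point.

\begin{prop}\label{convex}
There is a constant $C$, depending only on $(X,\omega,\xi,a,p)$, with the
following property. For all $\phi_0,\phi_1\in\cK$ and $\eps>0$, there is a path
$\phi$ from $\phi_0$ to $\phi_1$ such that
\[
\frac{d^2}{dt^2}\cM(\phi_t)\geq-\gamma(t)
\]
for a continuous function $\gamma\geq0$ with $\int_0^1\gamma\,dt\leq C\eps$.
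\end{prop}

\begin{proof}
Let $\rho_\omega$ and $\rho_\phi$ denote the Ricci forms of $\omega$ and
$\omega_\phi$, and fix $K\geq0$ with $2\rho_\omega\leq K\omega$. Applying
Lemma~\ref{paths} twice, we obtain first a path $\psi$ and then a path $\phi$,
both from $\phi_0$ to $\phi_1$, such that
\begin{equation}\label{two}
\kappa(\psi)\,\vol_\psi=\eps\,\vol_\omega,\qquad
\kappa(\phi)\,\vol_\phi=\eps\,e^{-K(\psi-\min\psi)}\,\vol_\omega .
\end{equation}
The minimum is taken over $X\times[0,1]$. Write $\kappa=\kappa(\phi)$, and note
that
\begin{equation}\label{small}
0<\kappa\,\vol_\phi\leq\eps\,\vol_\omega .
\end{equation}

For fixed $t$, we apply $dd^c\log$ on $X$ to the second equation in \eqref{two}:
\[
2\rho_\phi=2\rho_\omega+K\,dd^c\psi+dd^c\log\kappa
\leq K\omega_\psi+dd^c\log\kappa .
\]
Taking the trace gives
$\Scal_\phi\leq K\Lambda_\phi\omega_\psi-\Delta_\phi\log\kappa$. We insert this
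in the second line of \eqref{S} and integrate against $\kappa\,\vol_\phi$. The
two terms containing a Laplacian contribute
\begin{align*}
\int_X\big(2\kappa\,\Delta_\phi(v(f))-v\kappa\,\Delta_\phi\log\kappa\big)\vol_\phi
&=\int_X\Big(v'\,(df,d\kappa)_\phi-\frac v\kappa\,|d\kappa|^2_\phi\Big)\vol_\phi\\
&\leq\int_X\frac{(v')^2}{4v}\,|\xi|^2_\phi\,\kappa\,\vol_\phi ,
\end{align*}
where we completed the square and used \eqref{f}. Let $C_1$ be an upper bound for
$Kv$, $|v''+(v')^2/(4v)|$ and $|w|$ on $[a_0,a_1]$. We have shown that
\[
\int_X\kappa\,\cS\,\vol_\phi\leq\gamma(t):=
C_1\int_X\big(\Lambda_\phi\omega_\psi+|\xi|^2_\phi+1\big)\,\kappa\,\vol_\phi .
\]
By Lemma~\ref{second}, $\frac{d^2}{dt^2}\cM(\phi_t)\geq-\gamma(t)$.

It remains to integrate $\gamma$. Let $V=\int_X\vol_\omega$. By \eqref{two} and
\eqref{small}, $I(\phi)\leq I(\psi)=\eps V$. By Lemma~\ref{mixed}, the first and
third terms of $\gamma$ together contribute at most $C_1(m+2)V\eps$. For the
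second term we use \eqref{small}, \eqref{f} and the fact that $Z$ is also the
$\omega$-gradient of $f_\omega$:
\[
\int_X|\xi|^2_\phi\,\kappa\,\vol_\phi\leq\eps\int_X(Zf_\phi)\,\vol_\omega
=\eps\int_Xf_\phi\,\Delta_\omega f_\omega\,\vol_\omega
\leq\eps\,a_1\int_X|\Delta_\omega f_\omega|\,\vol_\omega .
\]
So we may take
$C=C_1\big((m+2)V+a_1\int_X|\Delta_\omega f_\omega|\,\vol_\omega\big)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\eps>0$, and let $\phi$ be the path from $\phi_0$ to $\phi_1$ given by
Proposition~\ref{convex}. The path is smooth up to $t=0$ and $\phi_0$ is a
critical point of $\cM$, so $\frac d{dt}\cM(\phi_t)$ vanishes at $t=0$. Hence
$\frac d{dt}\cM(\phi_t)\geq-C\eps$ for all $t\in[0,1]$, and
\[
\cM(\phi_1)-\cM(\phi_0)\geq-C\eps .
\]
Since $\eps>0$ is arbitrary, the theorem follows.\qed

\begin{rem}
We used only that $v$ and $w$ are smooth near $[a_0,a_1]$ and that $v>0$. The
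proof therefore applies without change to the weighted Mabuchi energies of
\cite{Lah3} whose weights are functions of $f_\phi$. For $\xi=0$ it shows that a
cscK metric minimizes the usual Mabuchi energy in any K\"ahler class, as proved
in \cite{BB}.
\end{rem}

\end{document}
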